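\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{thmx}{Theorem}
\newtheorem{corx}[thmx]{Corollary}
\renewcommand{\thethmx}{\Alph{thmx}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{The ordered $K_0$ group of $\ell^p$ uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ordered $K_0$ group of the $\ell^p$ uniform Roe algebra of a bounded geometry metric space with property A is the same for all $p\in[1,\infty)$, and we describe its positive cone. This answers a question that Chung and Li asked for spaces of finite asymptotic dimension. If the order is disregarded, a coarse embedding into Hilbert space suffices, for both $K_0$ and $K_1$.

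We also show that some hypothesis on the space is necessary: there is a metric space with bounded geometry whose $\ell^p$ uniform Roe algebra has trivial $K_0$ group exactly when $p=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finite propagation matrices over a discrete metric space can be completed in the operator norm of $\ell^p$ for any $p\in[1,\infty)$. The spectrum of such a matrix may vary with $p$, as it does for the adjacency matrix of a regular tree. This paper asks how much of that variation is seen by $K$-theory.

\begin{defn}
Let $X$ be a metric space with bounded geometry, meaning that $\beta_R:=\sup_x|B_R(x)|$ is finite for every $R$. Let $\mathbb{C}_u[X]$ be the algebra of matrices $a=(a_{xy})_{x,y\in X}$ with bounded entries and finite propagation $\sup\{d(x,y):a_{xy}\neq0\}$. Its closure in $B(\ell^p(X))$ is the $\ell^p$ uniform Roe algebra $B^p_u(X)$. We write $S(X)$ for its completion in the Schur norm
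\[ \|a\|_S=\max\Big\{\sup_x\sum_y|a_{xy}|,\ \sup_y\sum_x|a_{xy}|\Big\}, \]
and $\iota_p:S(X)\to B^p_u(X)$ for the inclusion, which is contractive.
\end{defn}

Chung and Li \cite{CL} computed the ordered $K_0$ group of $B^p_u(X)$ for countable locally finite groups and for non-amenable spaces of asymptotic dimension at most one. Neither answer involves $p$, and they asked whether the (ordered) $K_0$ group can depend on $p\in[1,\infty)$ for a space of finite asymptotic dimension.

Later work has concerned the groups without their order. Zhang and Zhou \cite{ZZ} proved independence of $p\in(1,\infty)$ for $L^p$ Roe algebras in finite asymptotic dimension, and they note that their method also applies to the uniform algebras. Austad, Ortega and Palmstr{\o}m \cite{AOP1,AOP2} treated \'etale groupoids of polynomial and of strong subexponential growth. Wang, Xie, Yu and Zhu \cite{WXYZ} proved the $\ell^p$ coarse Baum--Connes conjecture, for a version of the non-uniform Roe algebra, when the space coarsely embeds into some $\ell^q$. Our hypotheses will be the following.

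\begin{defn}\label{def:A}
A space $X$ with bounded geometry has property A if for all $r,\varepsilon>0$ there are $R>0$ and probability measures $\xi_x$ on $B_R(x)$, $x\in X$, such that $\|\xi_x-\xi_y\|_1\leq\varepsilon$ whenever $d(x,y)\leq r$.

A map $b$ from $X$ to a Hilbert space is a coarse embedding if $\|b(x)-b(y)\|$ and $d(x,y)$ are bounded on the same subsets of $X\times X$.
\end{defn}

Finite asymptotic dimension implies property A \cite{HR}. Property A passes to subspaces and implies coarse embeddability \cite{Yu}.

In Section 2, we compare the $K$-theory groups themselves.

\begin{thmx}[see Theorem \ref{thm:K}]
If $X$ has bounded geometry and coarsely embeds into Hilbert space, then $\iota_p$ induces an isomorphism $K_*(S(X))\cong K_*(B^p_u(X))$ for every $p\in[1,\infty)$.
\end{thmx}

For $p=2$ this is essentially contained in Lafforgue's work on unconditional completions \cite{Laf}. Our proof uses Tu's theorem \cite{Tu} in the categorical form of Meyer and Nest \cite{MN}. As in \cite{WXYZ}, Hilbert space coefficients are handled by the Marcinkiewicz--Zygmund theorem.

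Theorem A writes the class of an idempotent over $B^p_u(X)$ as a \emph{difference} of two idempotents over $S(X)$. In Sections 3 and 4, we show that one idempotent is enough. This is our main result, and it answers the question of Chung and Li in full.

\begin{thmx}[see Theorem \ref{thm:order}]
If $X$ has bounded geometry and property A, then for every $p\in[1,\infty)$ the map $\iota_p$ induces an isomorphism
\[ (K_0(S(X)),K_0(S(X))^+,[1])\cong(K_0(B^p_u(X)),K_0(B^p_u(X))^+,[1]). \]
In particular, the ordered $K_0$ group of $B^p_u(X)$ is independent of $p$ when $X$ has finite asymptotic dimension.
\end{thmx}

\begin{corx}[see Corollary \ref{cor:cone}]
For $X$ as in Theorem B, a nonzero class in $K_0(B^p_u(X))$ is positive if and only if, for some nonempty $A\subseteq X$, it comes from a class in $K_0(B^p_u(A))$ on which all normalized traces are strictly positive.
\end{corx}

To prove Theorem B we cut $X$ into bounded tiles along a small set. Cutting an idempotent along with the space leaves an invertible matrix on the boundary of each tile, and this matrix must be deformed to the identity with bounds independent of the tile. For $p=2$ the spectral theorem does this. For general $p$ we show that it can be done for \emph{many copies of one tile taken together} (Theorem \ref{thm:vanish}), and then we gather the tiles into batches of identical ones. Theorem \ref{thm:vanish} combines the mitosis argument of Baumslag, Dyer and Heller \cite{BDH} with results of X.~Li \cite{Li} and of Proietti and Yamashita \cite{PY}. A related result for $p=2$ is strict comparison for uniform Roe algebras of amenable groups \cite{ELNZ}.

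In Section 5, we show that independence of $p$ fails for general spaces, even at the level of abstract groups.

\begin{thmx}[see Theorem \ref{thm:example}]
There is a metric space $X$ with bounded geometry such that $K_0(B^1_u(X))=0$ and $K_0(B^p_u(X))\neq0$ for every $p\in(1,\infty)$.
\end{thmx}

Two cases are not decided here.

\begin{que}
Does Theorem B hold for every space that coarsely embeds into Hilbert space? Is there a space for which $K_0(B^p_u(X))$ varies with $p$ inside $(1,\infty)$?
\end{que}

\section{$K$-theory for coarsely embeddable spaces}

We will often use continuity of $K$-theory: if a directed union of closed subalgebras is dense in a Banach algebra, then the $K$-theory of the algebra is the direct limit of that of the subalgebras. We also need the Marcinkiewicz--Zygmund theorem: for $a\in B(\ell^p(Y))$ and a nonzero Hilbert space $H$,
\begin{equation}\label{eq:MZ}
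\|a\otimes1\|_{B(\ell^p(Y;H))}=\|a\|.
\end{equation}

\subsection{Crossed products}
Let $G$ be a Hausdorff ample groupoid with compact unit space $\Omega$, and put $G_u=s^{-1}(u)$. For a $G$-$C^*$-algebra $(A,\alpha)$, let $C_c(G,A)$ be the convolution algebra of compactly supported continuous sections of $r^*A$. Put
\[ \|f\|_S=\sup_{u\in\Omega}\max\Big\{\sum_{s(g)=u}\|f(g)\|,\ \sum_{r(g)=u}\|f(g)\|\Big\}. \]
For $p\in[1,\infty)$, let $\|f\|_p$ be the supremum, over $u\in\Omega$ and $*$-representations $\pi:A_u\to B(H)$, of the norm on $\ell^p(G_u;H)$ of the matrix
\[ \big(\pi(\alpha_{g^{-1}}(f(gh^{-1})))\big)_{g,h\in G_u}. \]
By the Schur test, $\sup_g\|f(g)\|\leq\|f\|_p\leq\|f\|_S$. For $\nu\in[1,\infty)\cup\{S\}$, let $A\rtimes_\nu G$ be the completion in $\|\cdot\|_\nu$, and set
\[ F^\nu_*(G;A)=K_*(A\rtimes_\nu G). \]
For $\nu=2$ we get the reduced crossed product.

We collect what we need about the equivariant Kasparov category $KK^G$. An \emph{induced} algebra is one of the form $s^*B=C_0(G)\otimes_{C(\Omega)}B$, where $B$ is a separable $C(\Omega)$-algebra and $G$ acts by left translation.

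\begin{thm}\label{thm:KK}
Suppose also that $G$ is second countable and has torsion-free isotropy groups.
\begin{enumerate}
\item \cite[Section 1]{BP} The category $KK^G$ of separable $G$-$C^*$-algebras is triangulated by mapping cone triangles and has countable direct sums. Every homotopy invariant, stable, split exact functor from separable $G$-$C^*$-algebras to an additive category factors uniquely through it.
\item \cite[Sections 2 and 3]{PY} Let $\mathcal{L}$ be the localizing subcategory generated by the induced algebras. There are $P\in\mathcal{L}$ and $D\in KK^G(P,C(\Omega))$ such that $D$ is invertible in $KK^\Omega$. There is a convergent spectral sequence
\[ E^2_{jl}=H_j(G;K_l(\mathbb{C}))\Longrightarrow K_{j+l}(P\rtimes_2G). \]
\item (\cite{Tu}; see \cite{BP,PY} for this form) If $G$ has a continuous proper function of conditionally negative type, then $\mathcal{L}=KK^G$, and every morphism in $KK^G$ that is invertible in $KK^\Omega$ is invertible.
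\end{enumerate}
\end{thm}

Part (ii) needs no Baum--Connes hypothesis. In \cite{PY} that hypothesis serves only to replace $P$ by $C(\Omega)$. For stability in (i), it suffices that the functor inverts the inclusion $qAq\subseteq A$ for every invariant full projection $q\in M(A)$. Applying (i) to functors with values in a category of arrows shows that a natural transformation between two such functors is natural for all morphisms of $KK^G$.

\begin{lem}\label{lem:functor}
For $G$ as in Theorem \ref{thm:KK}, each $F^\nu_*(G;-)$ is a homological functor on $KK^G$ that commutes with countable direct sums.
\end{lem}

\begin{proof}
We use two facts, both evident for $\nu=S$.

(a) An equivariant $C(\Omega)$-linear completely positive contraction induces a contraction of crossed products. Indeed, by Stinespring's theorem, each matrix defining the norm of the image of $f$ is obtained from one defining $\|f\|_p$ by multiplying on both sides by diagonal contractions.

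(b) A fibrewise injective equivariant $*$-homomorphism, such as the inclusion of an ideal or a corner, induces an isometry. Indeed, a representation of a $C^*$-subalgebra is contained in the restriction of a representation of the larger algebra.

A homotopy of equivariant $*$-homomorphisms induces a path of contractive homomorphisms. This path is pointwise continuous on $C_c(G,A)$ for $\|\cdot\|_S$, hence pointwise continuous on $A\rtimes_\nu G$. So $F^\nu_*$ is homotopy invariant.

Let $0\to I\to A\to B\to0$ be an extension with a section as in (a). Then $C_c(G,A)=C_c(G,I)\oplus C_c(G,B)$, and by (a) and (b) this is a topological direct sum. Thus the completed sequence is exact. This gives split exactness. Applied to mapping cones and cylinders, it also gives the long exact sequence of a mapping cone triangle. Compatibility with countable direct sums follows from (b) and continuity.

It remains to prove stability. By (b) and continuity, tensoring $A$ with the compact operators $\mathbb{K}$, carrying the trivial action, does not change $F^\nu_*$. Let $q\in M(A)$ be an invariant full projection. By \cite[Lemma 2.5]{Brown} there is $v\in M(A\otimes\mathbb{K})$ with $v^*v=1$ and $vv^*=q\otimes1$. Multipliers of $A\otimes\mathbb{K}$ act by diagonal matrices on the spaces $\ell^p(G_u;H)$, so they are bounded multipliers of $(A\otimes\mathbb{K})\rtimes_\nu G$. The map $f\mapsto vfv^*$ is an isomorphism of this algebra onto its subalgebra $(qAq\otimes\mathbb{K})\rtimes_\nu G$. As an endomorphism it induces the identity on $K$-theory, since it is implemented on $2\times2$ matrices by the invertible multiplier $\left(\begin{smallmatrix}v&1-vv^*\\0&v^*\end{smallmatrix}\right)$. Hence the inclusion of the subalgebra induces an isomorphism.
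\end{proof}

\begin{prop}\label{prop:L}
For $G$ as in Theorem \ref{thm:KK}, $A\in\mathcal{L}$ and $p\in[1,\infty)$, the natural map $F^S_*(G;A)\to F^p_*(G;A)$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lem:functor} and the five lemma, we may assume that $A$ is induced. The characteristic function of a compact open set $U\subseteq G$ is then a central multiplier $q_U$ of $A$. The algebra $q_UC_c(G,A)q_U$ consists of sections supported in the compact set $UU^{-1}$. On it, every $\|\cdot\|_\nu$ is equivalent to the supremum norm, which is complete. The union of these algebras is dense in each $A\rtimes_\nu G$, so continuity finishes the proof.
\end{proof}

\subsection{Pseudogroups}
The coarse groupoid is not second countable. We approximate it as in \cite{STY}, using a language that also suits Section 3.

\begin{defn}
A pseudogroup on a set $Y$ will mean a set $\I$ of bijections between subsets of $Y$ such that:
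\begin{enumerate}
\item $\I$ is closed under composition, inversion, and unions of two maps with disjoint domains and disjoint ranges;
\item $\mathcal{B}(\I)=\{A:\id_A\in\I\}$ is a Boolean algebra of subsets of $Y$;
\item the domain of each $t\in\I$ is a finite union of sets $A\in\mathcal{B}(\I)$ with $t|_A=\id_A$ or $t(A)\cap A=\emptyset$.
\end{enumerate}
\end{defn}

The partial translations of $X$, that is, the partial bijections $t$ with $\sup_xd(x,tx)<\infty$, form a pseudogroup $\I_X$. Condition (iii) holds because a graph of degree at most two can be coloured with three colours. Any countable subset of a pseudogroup lies in a countable subpseudogroup.

Let $V_t$ be the matrix with entries $1$ at the pairs $(ty,y)$ and $0$ elsewhere. Let $S(\I)$ and $B^p(\I)$ be the completions of the span of $\{V_t:t\in\I\}$ in the Schur norm and in $B(\ell^p(Y))$. In a space of bounded geometry, each set $\{(x,y):d(x,y)\leq R\}$ is a finite union of graphs of partial translations. Therefore $S(\I_X)=S(X)$ and $B^p(\I_X)=B^p_u(X)$.

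Let $G(\I)$ be the groupoid of germs of $\I$ over the Stone space $\Omega$ of $\mathcal{B}(\I)$. It is ample, and by (iii) it is Hausdorff and principal. Its compact open bisections are the elements of $\I$. The points $y\in Y$ determine a dense set of points $\hat y\in\Omega$, and $G(\I)_{\hat y}$ is naturally in bijection with the orbit $\I y$. The norm of a regular representation is lower semicontinuous in the base point, so \eqref{eq:MZ} gives
\begin{equation}\label{eq:ident}
S(\I)=C(\Omega)\rtimes_SG(\I),\qquad B^p(\I)=C(\Omega)\rtimes_pG(\I).
\end{equation}

Call $\I$ \emph{Hilbertian} if there is a map $b$ from $Y$ to a Hilbert space such that $\psi(y,y')=\|b(y)-b(y')\|^2$ has the following properties:
\begin{itemize}
\item for each $t\in\I$, the function $y\mapsto\psi(ty,y)$ is a uniform limit of $\mathcal{B}(\I)$-simple functions;
\item for each $c$, the pairs $(ty,y)$ with $t\in\I$ and $\psi(ty,y)\leq c$ are covered by the graphs of finitely many elements of $\I$.
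\end{itemize}
The first property makes $\psi$ a continuous function on $G(\I)$, which is of conditionally negative type by density. The second makes it proper.

\begin{thm}\label{thm:K}
Let $X$ have bounded geometry and coarsely embed into Hilbert space. Then $\iota_{p*}:K_*(S(X))\to K_*(B^p_u(X))$ is an isomorphism for every $p\in[1,\infty)$.
\end{thm}

\begin{proof}
Define $\psi$ using a coarse embedding. Every countable subset of $\I_X$ lies in a countable Hilbertian subpseudogroup. To see this, first add, for each $R\in\mathbb{N}$, finitely many partial translations covering $\{d\leq R\}$. Then alternately pass to a countable subpseudogroup and add countably many sets so as to approximate the bounded functions $\psi(ty,y)$, and take the union.

The countable Hilbertian subpseudogroups $\I$ thus form a directed family with union $\I_X$. For each of them, $K_*(S(\I))\to K_*(B^p(\I))$ is an isomorphism by \eqref{eq:ident}, Theorem \ref{thm:KK}(iii) and Proposition \ref{prop:L}. Now pass to the limit.
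\end{proof}

\section{Vanishing of $K_1$ classes under amplification}

Write $[k]=\{0,\ldots,k-1\}$. For a finite set $E$, the algebra $S(E)$ is the full matrix algebra with the Schur norm. Products of Banach algebras consist of bounded families. Given finite subsets $C_i$ of $X$, we put the pieces of their disjoint union $\mathcal{C}=\bigsqcup_iC_i$ at infinite distance from each other. Thus $S(\mathcal{C})$ is the closure in $\prod_iS(C_i)$ of the families with uniformly bounded propagation. The aim of this section is the following result.

\begin{thm}\label{thm:vanish}
Let $X$ have bounded geometry and coarsely embed into Hilbert space. Let $(C_i)$ be a countable family of nonempty finite subsets of $X$, and let $z\in K_1(S(\mathcal{C}))$. Then there are positive integers $k_i$ such that $z$ is sent to zero by the amplification
\[ S(\mathcal{C})\to\prod_iS(C_i\times[k_i]),\qquad(a_i)\mapsto(a_i\otimes1). \]
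\end{thm}

We order families $k=(k_i)$ of positive integers by termwise divisibility, and identify $[k_il_i]$ with $[k_i]\times[l_i]$ by division with remainder. For a family $E=(E_i)$ of nonempty finite sets, define
\[ U(E)=\varinjlim_k\ \prod_i\mathrm{Sym}(E_i\times[k_i]), \]
with connecting maps $\sigma\mapsto\sigma\times\id$. The next proof adapts the proof that mitotic groups are acyclic \cite{BDH}.

\begin{lem}\label{lem:acyclic}
$H_j(U(E);\Z)=0$ for all $j\geq1$.
\end{lem}

\begin{proof}
We use induction on $j$, for all $E$ at once. Since $E_i$ may be replaced by $E_i\times[k_i]$, it is enough to show that the inclusion $\alpha:Q\to U(E)$ is zero on $H_j$, where $Q=\prod_iQ_i$ and $Q_i=\mathrm{Sym}(E_i)$.

Let $L$ be the family of finite sets $(Q_i)$, and let $\lambda:Q\to U(L)$ be given by left multiplication. Taking products of permutations defines a homomorphism $\otimes$ from $U(E)\times U(L)$ to
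\[ W=\varinjlim_{k,l}\ \prod_i\mathrm{Sym}(E_i\times[k_i]\times Q_i\times[l_i]). \]
By the K\"unneth formula and the induction hypothesis, $H_j(U(E)\times U(L))=H_j(U(E))\oplus H_j(U(L))$. Hence
\[ (\alpha\otimes\lambda)_*=(\alpha\otimes1)_*+(1\otimes\lambda)_*:H_j(Q)\to H_j(W). \]
The permutations $(x,q)\mapsto(q^{-1}x,q)$ of $E_i\times Q_i$ conjugate $\alpha\otimes\lambda$ to $1\otimes\lambda$. Therefore $(\alpha\otimes1)_*=0$, so each class in $H_j(Q)$ dies at some stage $(k,l)$ of $W$. After relabelling, the map $\alpha\otimes1$ into that stage is the inclusion of $Q$ into the stage $(k_i|Q_i|l_i)$ of $U(E)$. Thus $\alpha_*=0$.
\end{proof}

Let $Y=\mathcal{C}\times\mathbb{N}_0$. For each $k$, division with remainder identifies $Y$ with $\bigsqcup_i(C_i\times[k_i])\times\mathbb{N}_0$. Let $\I_k$ be the pseudogroup of all maps $\bigsqcup_it_i\times\id$, where $t_i$ is an arbitrary partial bijection of $C_i\times[k_i]$. These pseudogroups increase with $k$, and we denote their union by $\I_\infty$.

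\begin{lem}\label{lem:homology}
Every countable subset of $\I_\infty$ lies in a countable subpseudogroup $\I$ with $H_j(G(\I);\Z)=0$ for all $j\geq1$.
\end{lem}

\begin{proof}
We first prove the vanishing for $G=G(\I_\infty)$. To any ample groupoid $G$ with compact Hausdorff unit space, X.~Li \cite{Li} associates a connective spectrum $\mathbf{K}$ such that
\[ H_*(\mathbf{K})\cong H_*(G),\qquad H_*(\Omega^\infty_0\mathbf{K})\cong\varinjlim_nH_*(\mathbf{F}(\mathcal{R}_n\times G)). \]
Here $\mathcal{R}_n$ is the full equivalence relation on $n$ points, and $\mathbf{F}$ denotes the group of global compact open bisections. The first isomorphism is \cite[Theorem A]{Li}. The second is the amplified form of \cite[Theorem B]{Li}, which comes from the group completion theorem and requires neither minimality nor comparison.

In our case $\mathbf{F}(\mathcal{R}_n\times G)=U((C_i\times[n])_i)$. By Lemma \ref{lem:acyclic}, the connected loop space $\Omega^\infty_0\mathbf{K}$ is acyclic, hence weakly contractible. So $\mathbf{K}$ is the Eilenberg--Mac Lane spectrum of $\pi_0\mathbf{K}=H_0(G)$.

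A class in $H_0(G)$ is given by a bounded integer-valued function $\varphi$ on some $\bigsqcup_iC_i\times[k_i]$. Send it to the family $a_i=k_i^{-1}\sum_{C_i\times[k_i]}\varphi$. This maps $H_0(G)$ onto the group of rational families with $\sup_i|a_i|/|C_i|<\infty$. The map is injective. Indeed, if all $a_i$ vanish, the positive and negative parts of $\varphi$, counted with multiplicity, can be matched within each $C_i\times[k_i]$, and the matching splits into finitely many elements of $\I_k$. Thus $H_0(G)$ is a rational vector space. The Eilenberg--Mac Lane spectrum of such a group has homology only in degree zero, so $H_j(G)=0$ for $j\geq1$.

For any subpseudogroup $\I$, the group of $j$-chains of $G(\I)$ is the $\Z$-span of the characteristic functions of the sets
\[ \{(t_0y,\ldots,t_jy):y\in\textstyle\bigcap_l\mathrm{dom}\,t_l\}\subseteq Y^{j+1},\qquad t_0,\ldots,t_j\in\I, \]
with the usual boundary map. If $\I$ is countable, it has countably many cycles. By the above, those of positive degree all bound in some larger countable subpseudogroup. Iterate this and take the union.
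\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Restrict a coarse embedding of $X$ to each $C_i$. As in the proof of Theorem \ref{thm:K}, the class $z$ comes from $K_1(S(\I_0))$ for a countable Hilbertian pseudogroup $\I_0$ of partial translations of $\mathcal{C}$. Choose $\I$ as in Lemma \ref{lem:homology} containing $t\times\id$ for all $t\in\I_0$. Let $\I'\subseteq\I$ consist of those elements that are finite unions of restrictions of such maps $t\times\id$ to sets in $\mathcal{B}(\I)$. Then $\I'$ is Hilbertian, by means of the projection $Y\to\mathcal{C}$. Moreover $H=G(\I')$ is an open subgroupoid of $G=G(\I)$ with the same unit space $\Omega$.

Take $P$ and $D$ for $G$ from Theorem \ref{thm:KK}(ii). Extension by zero is a natural transformation $F^S_1(H;-)\to F^S_1(G;-)$ on $G$-$C^*$-algebras, so the following square commutes:
\[
\begin{array}{ccc}
F^S_1(H;P)&\overset{D}{\longrightarrow}&K_1(S(\I'))\\
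\big\downarrow&&\big\downarrow\\
F^S_1(G;P)&\overset{D}{\longrightarrow}&K_1(S(\I)).
\end{array}
\]
The top arrow is an isomorphism by Theorem \ref{thm:KK}(iii) applied to $H$. The bottom left group is $K_1(P\rtimes_2G)$ by Proposition \ref{prop:L}, and it is zero by the spectral sequence and the choice of $\I$. Hence the right arrow is zero.

It follows that $z$ dies in $K_1(S(\I_\infty))$, and so in $K_1(S(\I_k))$ for some $k$. Finally, $S(\I_k)$ is a closed subalgebra of $\prod_iS(C_i\times[k_i])$, and the map $S(\mathcal{C})\to S(\I_k)$ is the amplification.
\end{proof}

\section{The ordered $K_0$ group for spaces with property A}

Throughout this section $X$ has bounded geometry. The cone $K_0^+$ is the set of classes of idempotent matrices, and $x\leq y$ means $y-x\in K_0^+$. If idempotents satisfy $e=ae'b$ for some matrices $a,b$, then $[e]\leq[e']$. If $\|f^2-f\|<1/4$, then $\chi(f)$ is an idempotent, where $\chi$ is the characteristic function of $\{\mathrm{Re}\,z>1/2\}$.

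\subsection{Diagonal classes and small sets}
Let $F^{(R)}$ be the closed $R$-neighbourhood of $F\subseteq X$, and let $\partial_RF=F^{(R)}\setminus F$.

\begin{defn}
For $\varphi\in\ell^\infty(X,\mathbb{R})$, write $\varphi\succeq0$ if there are $c,R\geq0$ such that
\[ \sum_{x\in F}\varphi(x)\geq-c\,|\partial_RF|\quad\text{for all finite }F\subseteq X. \]
A set $Z\subseteq X$ is $\varepsilon$-small if $\varepsilon-1_Z\succeq0$.
\end{defn}

The functions $\varphi\succeq0$ form a convex cone. If $Z$ is $\varepsilon$-small, then $Z^{(R)}$ is $\beta_R\varepsilon$-small, because $|Z^{(R)}\cap F|\leq\beta_R(|Z\cap F|+|\partial_RF|)$.

A function $\varphi\in\ell^\infty(X,\Z)=K_0(\ell^\infty(X))$ defines \emph{diagonal classes} $[\varphi]$ in $K_0(S(X))$ and $K_0(B^p_u(X))$. The next lemma is a one-sided version of an argument from \cite{BW,Whyte}.

\begin{lem}\label{lem:Hall}
For $\varphi\in\ell^\infty(X,\Z)$ and $p\in[1,\infty)$, the following are equivalent:
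\begin{enumerate}
\item $\varphi\succeq0$.
\item $[\varphi]\geq0$ in $K_0(S(X))$.
\item $[\varphi]\geq0$ in $K_0(B^p_u(X))$.
\end{enumerate}
\end{lem}

\begin{proof}
For an integer $c\geq0$, let $X_\pm=\{(x,j):1\leq j\leq\varphi_\pm(x)+c\}$, where $\varphi_\pm$ are the positive and negative parts of $\varphi$. Let $e_\pm$ be the corresponding diagonal idempotents, so that $[\varphi]=[e_+]-[e_-]$. Consider the condition
\begin{equation}\label{eq:Hall}
\sum_F(\varphi_-+c)\leq\sum_{F^{(R)}}(\varphi_++c)\quad\text{for all finite }F.
\end{equation}

(i) $\Rightarrow$ (ii): Condition \eqref{eq:Hall} holds with the constants in the definition of $\succeq$, where we may take $c$ to be an integer. Hall's marriage theorem gives an injection $X_-\to X_+$ moving base points by at most $R$. Hence $[e_-]\leq[e_+]$ in $K_0(S(X))$.

(ii) $\Rightarrow$ (iii): Apply $\iota_p$.

(iii) $\Rightarrow$ (i): For large $c$ we have $e_-=ae_+b$ with matrices $a,b$ over $B^p_u(X)$. Choose $b'$ of finite propagation $R$ with $\|e_--ae_+b'\|<1$. Then $e_+b'$ is injective on $\ell^p(X_-)$. Counting dimensions over $F$ gives \eqref{eq:Hall}, and so $\sum_F\varphi\geq-(c+\|\varphi\|_\infty)|\partial_RF|$.
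\end{proof}

The $r$-components of a set are the classes of the equivalence relation on it generated by $d(x,y)\leq r$. The first step of the next proof is the uniform local amenability of \cite{BNSWW}.

\begin{lem}\label{lem:tiles}
Let $X$ have property A, and let $r,\varepsilon>0$. There are $s\in\mathbb{N}$ and an $\varepsilon$-small set $Z$ such that every $r$-component of $X\setminus Z$ has at most $s$ points.
\end{lem}

\begin{proof}
Take $R$ and $(\xi_x)$ from Definition \ref{def:A} for $r$ and $\varepsilon/\beta_r$, and put $s=\beta_R$. For a nonempty finite $E\subseteq X$,
\[ \sum_z\ \sum_{x,y\in E,\ d(x,y)\leq r}|\xi_x(z)-\xi_y(z)|\leq\varepsilon\sum_z\sum_{x\in E}\xi_x(z). \]
By the coarea formula, some nonempty set $T=\{x\in E:\xi_x(z)>\lambda\}$ with $\lambda>0$ satisfies $|E\cap\partial_rT|\leq\varepsilon|T|$. Note that $|T|\leq s$. Remove $T^{(r)}$ from $E$ and repeat. This shows that each finite $F$ has a subset $Z_F$ with $|Z_F|\leq\varepsilon|F|$ such that the $r$-components of $F\setminus Z_F$ have at most $s$ points.

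Call $Z$ admissible if the $r$-components of $X\setminus Z$ have at most $s$ points. Exhaust $X$ by increasing finite sets $E_n$. Among the admissible sets containing $X\setminus E_n$, choose $Z_n$ with $|Z_n\cap E_n|$ minimal. If $F\subseteq E_n$, then $(Z_n\setminus F)\cup\partial_rF\cup Z_F$ is another such set, so
\[ |Z_n\cap F|\leq\varepsilon|F|+|\partial_rF|. \]
A pointwise limit of a subsequence of $(Z_n)$ is admissible and satisfies this inequality for every finite $F$.
\end{proof}

\subsection{Approximation by diagonal classes}
The essential point of the next result is that $M$ does not depend on $\varepsilon$.

\begin{prop}\label{prop:approx}
Let $X$ have property A, and let $x\in K_0(S(X))$. There is an integer $M\geq1$ with the following property. For every $\varepsilon>0$ there are $h\in\ell^\infty(X,\Z)$ and an $\varepsilon$-small set $W$ such that
\[ -M[1_W]\leq x-[h]\leq M[1_W]\quad\text{in }K_0(S(X)). \]
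\end{prop}

\begin{proof}
After adding a multiple of $[1]$, we may assume that $x=[\chi(f)]$, where $f\in M_m(\mathbb{C}_u[X])$ has finitely many distinct entries and $\|f^2-f\|_S<1/4$. Let $r>0$ bound the propagation of $f$.

\emph{Step 1: the obstruction on the boundaries.}
Let $\mathcal{T}$ be the disjoint union of all nonempty finite subsets $T$ of $X$. Put $f_T=1_Tf1_T$ and $bT=\{y\in T:d(y,X\setminus T)\leq r\}$. Let $I$ be the closed ideal of $S(\mathcal{T})$ generated by $(1_{bT})_T$. By bounded geometry, $I$ is the closure of the union over $\rho>0$ of the corners $S(\bigsqcup_T(T\cap(bT)^{(\rho)}))$. We have
\[ f_T^2-f_T=1_T(f^2-f)1_T-1_Tf1_{X\setminus T}f1_T, \]
and the last term is supported in $bT\times bT$. So we may apply $\chi$ to $(f_T)_T$ modulo $I$, obtaining a class in $K_0(S(\mathcal{T})/I)$. For some $\rho$, its boundary in $K_1(I)$ comes from a class
\[ z\in K_1\big(S(\textstyle\bigsqcup_TC_T)\big),\qquad C_T=T\cap(bT)^{(\rho)}. \]
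Choose integers $k_T$ for $z$ by Theorem \ref{thm:vanish}, and put $k_T=1$ when $C_T=\emptyset$.

Let $\mathcal{D}=\prod_TS(T\times[k_T])$, and let $J_0$ be its closed ideal generated by $(1_{C_T}\otimes1)_T$. Amplification maps $S(\mathcal{T})$ into $\mathcal{D}$, maps $I$ into $J_0$, and sends $z$ to zero in $K_1(J_0)$. By naturality of the boundary map, the class in $K_0(\mathcal{D}/J_0)$ defined by $(f_T\otimes1)_T$ lifts to some $w\in K_0(\mathcal{D})$.

\emph{Step 2: batches.}
Fix $n\geq1$. By Lemma \ref{lem:tiles}, choose $Z$ and $s$ such that $Z^{(r+\rho)}$ is $\frac1{2n}$-small and the $r$-components of $X\setminus Z$ have at most $s$ points. We call these components tiles. Two finite sets $T,T'$ have the same \emph{type} if some bijection $T\to T'$ carries $f_T$ to $f_{T'}$ and $C_T$ to $C_{T'}$. The tiles have finitely many types, say $t$. Choose a model $T$ of each type, and let $k$ bound the numbers $k_T$ of the models. A \emph{batch} is a collection of $k_T$ distinct tiles having the type of a model $T$.

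Fix an integer $L>2ntks$. In each $r$-component of $X$ with at most $L$ points, discard the tiles and make the whole component a single tile instead. Such a tile has $C_T=\emptyset$, so it is a batch by itself. This requires only finitely many more models. In the remaining components of $X$, choose a maximal disjoint family of batches, each of diameter at most $2r(L+s)$.

Let $\Lambda$ be the union of the tiles left over. By maximality, a ball of radius $rL$ meets fewer than $k$ of them of any one type, so it contains at most $tks$ points of $\Lambda$. On the other hand, $|B_{rL}(y)|\geq L$ for $y\in\Lambda$. Counting pairs gives
\[ L\,|\Lambda\cap F|\leq tks\,|F^{(rL)}| \]
for all finite $F$. Hence $\Lambda$ is $\frac1{2n}$-small.

Let $W_n$ consist of the points lying in no chosen batch, together with the sets $C_{T'}$ for the tiles $T'$ in the chosen batches. An $r$-component $T'$ of $X\setminus Z$ satisfies $bT'\subseteq Z^{(r)}$. Therefore $W_n\subseteq Z^{(r+\rho)}\cup\Lambda$, and $W_n$ is $\frac1n$-small.

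Identify the union of each batch with $T\times[k_T]$, where $T$ is its model, using the bijections in the definition of type. Letting $(d_T)\in\mathcal{D}$ act on that batch by $d_T$, and by zero outside the batches, defines a contractive homomorphism $\theta_n:\mathcal{D}\to S(X)$. Its values have finite propagation because the batches are uniformly bounded. It has three further properties.
\begin{itemize}
\item It factors through a finite product of matrix algebras and preserves diagonal matrices. So $\theta_{n*}(w)=[h_n]$ for some $h_n\in\ell^\infty(X,\Z)$.
\item It sends $(1_{C_T}\otimes1)_T$ to the characteristic function of a subset of $W_n$.
\item The matrix $f-\theta_n((f_T\otimes1)_T)$ is supported in $W_n\times W_n$. Indeed, its nonzero entries occur at pairs at distance at most $r$ that do not lie in a common tile of a chosen batch.
\end{itemize}

\emph{Step 3: the uniform bound.}
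Let $\mathcal{A}=\prod_nS(X)$, let $q=(1_{W_n})_n$, and let $J$ be the closed ideal of $\mathcal{A}$ generated by $q$. The homomorphism $\theta=(\theta_n):\mathcal{D}\to\mathcal{A}$ maps $J_0$ into $J$. Modulo $J$, it maps $(f_T\otimes1)_T$ to the constant sequence $f$. Let $\tilde x\in K_0(\mathcal{A})$ be the class of the constant sequence $\chi(f)$. Then $\tilde x-\theta_*(w)$ vanishes in $K_0(\mathcal{A}/J)$. So it equals $[e_1]-[e_2]$ for idempotents $e_1,e_2\in M_l(\mathcal{A})$ with $e_1-e_2\in M_l(J)$.

We can approximate $e_2-e_1$ by an element $a(q\otimes1_M)b$, with rectangular matrices $a,b$ over $\mathcal{A}$, so closely that $e_2(e_1+a(q\otimes1_M)b)e_2$ is invertible in $e_2M_l(\mathcal{A})e_2$. Hence $[e_2]\leq[e_1]+M[q]$. By symmetry, after increasing $M$,
\[ -M[q]\leq\tilde x-\theta_*(w)\leq M[q]. \]
Evaluating at a coordinate $n\geq1/\varepsilon$ finishes the proof.
\end{proof}

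\begin{cor}\label{cor:unperf}
Let $X$ have property A, let $p\in[1,\infty)$, and let $x\in K_0(S(X))$. If $n\,\iota_{p*}(x)\geq[1]$ in $K_0(B^p_u(X))$ for some $n\geq1$, then $x\geq0$ in $K_0(S(X))$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:approx} with $\varepsilon=1/(2nM)$. Then $n[h+M1_W]\geq[1]$ in $K_0(B^p_u(X))$, so $nh+nM1_W-1\succeq0$ by Lemma \ref{lem:Hall}. Adding $1-2nM1_W\succeq0$ and dividing by $n$ gives $h-M1_W\succeq0$. By Lemma \ref{lem:Hall} again, $x\geq[h-M1_W]\geq0$ in $K_0(S(X))$.
\end{proof}

\subsection{The positive cone}
To apply Corollary \ref{cor:unperf} to an arbitrary idempotent, we move the idempotent to a subspace on which it is full.

\begin{lem}\label{lem:full}
Let $X$ have property A, and let $e\in M_m(B^p_u(X))$ be a nonzero idempotent. There are a nonempty $A\subseteq X$, an idempotent $e'\in M_m(B^p_u(A))$ similar to $e$ in $M_m(B^p_u(X))$, and $n\geq1$ such that $n[e']\geq[1_A]$ in $K_0(B^p_u(A))$.
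\end{lem}

\begin{proof}
For $(\xi_x)$ as in Definition \ref{def:A}, put $\kappa(x,y)=\langle\xi_x^{1/2},\xi_y^{1/2}\rangle\in[0,1]$. The entrywise product $\kappa\circ a$ has finite propagation. It is obtained by composing $a\otimes1$ on $\ell^p(X;\ell^2(X))$ with two contractions, so $\|\kappa\circ a\|\leq\|a\|$ by \eqref{eq:MZ}. As $r\to\infty$ and $\varepsilon\to0$, we have $\kappa\circ a\to a$ for $a\in\mathbb{C}_u[X]$, and hence for all $a\in B^p_u(X)$.

Choose $\kappa$ with $\kappa\circ e$ close to $e$. For $\eta>0$, let $E$ be the set of pairs $(x,y)$ such that $\kappa(x,y)\neq0$ and some entry of $e_{xy}\in M_m(\mathbb{C})$ has modulus at least $\eta$. Let $A$ be the set of coordinates of pairs in $E$. By bounded geometry, for small $\eta$ the restriction $f$ of $\kappa\circ e$ to $E$ is still close to $e$. So we can arrange that $e'=\chi(f)\in M_m(B^p_u(A))$ is similar to $e$.

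Let $J$ be the closed ideal of $B^p_u(X)$ generated by the $m^2$ entries of $e$, or equivalently of $e'$. It contains the diagonal part of each of its elements. Indeed, if $(X_j)$ is a finite partition of $X$ into sets whose points are more than $R$ apart, then $a\mapsto\sum_j1_{X_j}a1_{X_j}$ is a contraction, and it gives the diagonal part when $a$ has propagation at most $R$.

The set $E$ is a finite union of graphs of partial translations $t$, on each of which one fixed entry $a$ of $e$ has modulus at least $\eta$. The diagonal part of $V_{t^{-1}}a$ is bounded below on $\mathrm{dom}\,t$. Thus $J$ contains $1_{\mathrm{dom}\,t}$ and $1_{\mathrm{ran}\,t}$, and so $1_A\in J$. Compressing by $1_A$, we see that the entries of $e'$ generate a dense ideal of the unital algebra $B^p_u(A)$, hence all of it. Therefore $1_A=a'(e'\otimes1_n)b'$ for some $n$ and some matrices $a',b'$ over $B^p_u(A)$.
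\end{proof}

\begin{thm}\label{thm:order}
Let $X$ have bounded geometry and property A, and let $p\in[1,\infty)$. Then $\iota_{p*}:K_0(S(X))\to K_0(B^p_u(X))$ is an isomorphism that preserves $[1]$ and maps $K_0(S(X))^+$ onto $K_0(B^p_u(X))^+$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:K}, it only remains to show that the class of a nonzero idempotent $e$ over $B^p_u(X)$ has a positive preimage. Take $A$ and $e'$ from Lemma \ref{lem:full}. By Theorem \ref{thm:K} for $A$, we have $[e']=\iota_{p*}(x)$ for some $x\in K_0(S(A))$. By Corollary \ref{cor:unperf} for $A$, the class $x$ is positive. Its image in $K_0(S(X))$ is a positive preimage of $[e]$.
\end{proof}

The normalized traces on $B^p_u(X)$ are exactly the functionals $\tau_\mu(a)=\mu((a_{xx})_x)$, where $\mu$ is a mean invariant under partial translations \cite[Section 2]{CL}. In the next statement, the condition on traces is vacuous when $A$ is non-amenable.

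\begin{cor}\label{cor:cone}
Let $X$ have bounded geometry and property A. A nonzero class in $K_0(B^p_u(X))$ is positive if and only if it is the image of some $x\in K_0(B^p_u(A))$, with $\emptyset\neq A\subseteq X$, such that $\tau_\mu(x)>0$ for all invariant means $\mu$ on $A$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:order} we may work in $K_0(S(A))$. There each $\tau_\mu$ is real-valued and order preserving, since it extends to a tracial state on the $C^*$-algebra $B^2_u(A)$. Necessity now follows from Lemma \ref{lem:full}.

Conversely, by compactness there is $\delta>0$ with $\tau_\mu(x)\geq\delta$ for all $\mu$. Apply Proposition \ref{prop:approx} to $A$ with $\varepsilon=1/l$, for an integer $l>2M/\delta$. By Lemma \ref{lem:Hall}, $\mu(W)\leq1/l$. Hence $\varphi=h-M1_W$ satisfies $\mu(\varphi)>0$ for all $\mu$. If $\varphi\succeq0$ failed, there would be finite sets $F_j\subseteq A$ with $\sum_{F_j}\varphi<-j|\partial_jF_j|$. Then $|\partial_jF_j|/|F_j|\to0$, and a cluster point of the uniform measures on the $F_j$ would be an invariant mean with $\mu(\varphi)\leq0$. So $\varphi\succeq0$, and $x\geq[\varphi]\geq0$.
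\end{proof}

\section{A space for which $K_0$ depends on $p$}

Let $\Gamma$ be the free group of rank two. Choose decreasing normal subgroups $\Gamma_n$ of finite index with trivial intersection such that the Cayley graphs $Q_n=\Gamma/\Gamma_n$ form an expander. Congruence subgroups of a finite index copy of $\Gamma$ in $SL_2(\Z)$ will do, by Selberg's theorem (see \cite{Lub}). Let $Z$ be the coarse disjoint union of the $Q_n$, and let $\Delta_p\subseteq K_0(B^p_u(Z))$ be the subgroup of diagonal classes.

For $p>1$, the next proof uses the Kazhdan projection in the manner of \cite{HLS}; see \cite{Chung,CN} for earlier $\ell^p$ versions. For $p=1$, the norm can be read off from individual columns, and no such class exists.

\begin{prop}\label{prop:box}
For $p\in[1,\infty)$, we have $\Delta_p=K_0(B^p_u(Z))$ if and only if $p=1$.
\end{prop}

\begin{proof}
Let $\Omega=\beta Z\setminus Z$, let $G=\Gamma\ltimes\Omega$, and put $R_\nu=C(\Omega)\rtimes_\nu G$. The algebra $C(\Omega)$ is the directed union of its separable invariant unital $C^*$-subalgebras generated by projections. The corresponding transformation groupoids have torsion-free isotropy, and word length is a proper function of conditionally negative type on them. By Theorem \ref{thm:KK}(iii), Proposition \ref{prop:L} and continuity, the natural map gives
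\begin{equation}\label{eq:boundary}
K_0(R_S)\cong K_0(R_p)\quad\text{for all }p\in[1,\infty).
\end{equation}

Up to a finitely supported matrix, each $a\in\mathbb{C}_u[Z]$ is a finite sum $\sum_ga_gV_g$ with $a_g\in\ell^\infty(Z)$. For finite $F\subseteq\Gamma$, the map $g\mapsto gz$ is injective on $F$ for all but finitely many $z$. So restricting the $a_g$ to $\Omega$ defines a surjective homomorphism $\sigma:\mathbb{C}_u[Z]\to C_c(G)$. It is contractive for every $\nu$, because finite compressions of the regular representations of $\sigma(a)$ are limits of compressions of $a$.

For $\nu=1$, the norm of $\sigma(a)$ is the limit superior at infinity of the absolute column sums of $a$. For $\nu=S$ the same holds with rows included. In both cases this equals the distance from $a$ to the closure $\mathcal{K}_\nu$ of the finitely supported matrices. Hence
\[ R_1=B^1_u(Z)/\mathcal{K}_1,\qquad R_S=S(Z)/\mathcal{K}_S. \]

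Since $K_1(C(\Omega))=0$, the Pimsner--Voiculescu sequence for free groups \cite{PV} shows that $K_0(C(\Omega))\to K_0(R_2)$ is onto. By \eqref{eq:boundary}, the same holds for $R_1$. Projections in $C(\Omega)$ lift to $\ell^\infty(Z)$, and $K_0(\mathcal{K}_1)$ is generated by a diagonal idempotent. Thus $\Delta_1=K_0(B^1_u(Z))$.

Now let $p>1$, and let $e$ be the operator that averages over each $Q_n$. The powers of the lazy random walk operator converge to $e$ in $B(\ell^2(Z))$ and stay within distance $2$ of it on $\ell^1$ and $\ell^\infty$. By interpolation, $e\in B^p_u(Z)$. Its entries tend to zero at infinity, so $\sigma(e)=0$.

Suppose that $[e]=[\varphi]$ with $\varphi\in\ell^\infty(Z,\Z)$. Then $[\varphi]$ vanishes in $K_0(R_p)$, and hence in $K_0(S(Z)/\mathcal{K}_S)$ by \eqref{eq:boundary}. Compression to the blocks $Q_n$ is a homomorphism
\[ B^p_u(Z)\to\prod_nB(\ell^p(Q_n))\Big/\bigoplus_nB(\ell^p(Q_n)) \]
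that kills $\mathcal{K}_S$. So it sends $[\varphi]$ to zero. But rank defines a homomorphism from $K_0$ of the target to $\prod\Z/\bigoplus\Z$, and it sends $[e]$ to $(1,1,\ldots)$. This is a contradiction.
\end{proof}

We remove the diagonal classes by attaching a tree at every point. Let $\mathsf{T}$ be the vertex set of the rooted binary tree, and let $|v|$ be the distance from $v$ to the root. Give $X=Z\times\mathsf{T}$ the metric
\[ d((z,v),(z',v'))=\begin{cases}d(v,v')&\text{if }z=z',\\ |v|+d(z,z')+|v'|&\text{if }z\neq z'.\end{cases} \]
This space has bounded geometry.

\begin{thm}\label{thm:example}
For every $p\in[1,\infty)$, we have $K_0(B^p_u(X))\cong K_0(B^p_u(Z))/\Delta_p$. Hence $K_0(B^p_u(X))=0$ if and only if $p=1$.
\end{thm}

\begin{proof}
Enumerate $Z=\{z_1,z_2,\ldots\}$ and put $w_i=i+d(z_1,z_i)$. Let $Z'$ be the set $Z$ with the larger metric $d'(z_i,z_j)=w_i+w_j$ for $i\neq j$. Build $X'$ from $Z'$ as $X$ was built from $Z$. Then $B'=B^p_u(X')$ is a subalgebra of $B=B^p_u(X)$.

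The space $X'$ has bounded geometry and is a subspace of a metric tree, so its asymptotic dimension is at most one. It is non-amenable, since the children of the points of a finite set $F$ form a set of size $2|F|$. By \cite[Corollary D]{CL}, which applies to exactly such spaces, $K_0(B')=0$.

Let $q_R$ be the characteristic function of $\{(z,v):|v|\leq R\}$. The closures $I$ of $\bigcup_Rq_RBq_R$ and $I'$ of $\bigcup_Rq_RB'q_R$ are ideals in $B$ and $B'$. Both quotient norms are given by $\lim_R\|(1-q_R)a(1-q_R)\|$. If $a\in\mathbb{C}_u[X]$, then $(1-q_R)a(1-q_R)\in\mathbb{C}_u[X']$ for large $R$. Hence $B'/I'\to B/I$ is an isomorphism. Comparing the two six-term sequences gives an exact sequence
\[ K_0(I')\to K_0(I)\oplus K_0(B')\to K_0(B)\to K_1(I'). \]

Each $q_RBq_R$ is a matrix algebra over $B^p_u(Z)$, so $K_*(I)=K_*(B^p_u(Z))$. Likewise $K_*(I')=K_*(B^p_u(Z'))$. The algebra $B^p_u(Z')$ is the closure of the increasing union of the algebras $M_n(\mathbb{C})\oplus\ell^\infty(\{z_i:i>n\})$. So $K_1(I')=0$, and the image of $K_0(I')$ in $K_0(I)$ is $\Delta_p$. The first assertion follows, and the second is Proposition \ref{prop:box}.
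\end{proof}

\end{document}
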